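\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\e{\varepsilon}
\newcommand\dd{\mathrm{d}}
\newcommand\BM{\mathbf{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}

\begin{document}

\title[Burkholder inequalities with two dimensions]{Sharp Burkholder inequalities for submartingales of different dimensions and one-sided conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and Os\c ekowski found the best constant in $\|Y\|_p\leq C\|X\|_p$ for differentially subordinate submartingales which behave like Bessel processes of one common dimension. We determine the best constant for two arbitrary real dimensions $m,n\geq 1$ and all $0<p<\infty$, under a weaker subordination condition. As a consequence, we obtain the sharp form of Burkholder's inequality when only one of the two martingales is conformal, for every exponent and in every dimension. This settles the two cases left open by Borichev, Janakiraman and Volberg, and shows that the Ba\~nuelos--Janakiraman constant $\sqrt{p(p-1)/2}$ is not optimal for any $p>2$. We also prove that for $p\neq2$ the best constant for two conformal martingales is not optimal for analytic functions in the disc, as Ba\~nuelos and Os\c ekowski expected.
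\end{abstract}

\maketitle

\section{Introduction}
We work on a probability space with a filtration satisfying the usual conditions. All processes are adapted, and their paths are right-continuous with left limits. For a semimartingale $X$ in a Euclidean space, $[X,X]$ is the sum of the quadratic variations of its coordinates, with $[X,X]_0=|X_0|^2$, and $\|X\|_p=\sup_{t\geq0}\|X_t\|_p$. We write $\dd B\leq \dd A$ when $A-B$ is nondecreasing. The process $Y$ is \emph{differentially subordinate} to $X$ if $|Y_0|\leq|X_0|$ and $\dd[Y,Y]\leq \dd[X,X]$. A martingale $X$ in $\R^d$, $d\geq2$, is \emph{conformal} if $\dd[X^i,X^j]=\delta_{ij}\,\dd[X^1,X^1]$ for all $i,j$.

The basic estimate of the subject is due to Burkholder \cite{B0}. The continuous-time form below was proved by Wang \cite{W}.

\begin{theorem}\label{Burk}
If the martingale $Y$ is differentially subordinate to the martingale $X$, then $\|Y\|_p\leq (p^*-1)\|X\|_p$ for $1<p<\infty$, where $p^*=\max\{p,p/(p-1)\}$. The constant is optimal.
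\end{theorem}

Ba\~nuelos and Wang \cite[p.~599]{BW} noticed that the martingale $Y$ which represents the Beurling--Ahlfors transform is conformal, and asked how far this lowers the constant. For many years the question was studied as a route to Iwaniec's conjecture on the norm of that transform. A proof of the conjecture by other means has now been given in \cite{Iw26}. On the martingale question itself, the following is known.

\begin{theorem}\label{onesided}
Let $X$, $Y$ be $\R^2$-valued martingales on the filtration of a planar Brownian motion, with $Y$ differentially subordinate to $X$. Let $a_p$ be the first positive zero of the bounded Laguerre function $L_p$. Then $\|Y\|_p\leq C\|X\|_p$, where
\begin{itemize}
\item[(i)] $C=\sqrt{p(p-1)/2}$ if $Y$ is conformal and $p>2$;
\item[(ii)] $C=\sqrt{2/(p(p-1))}$ if $X$ is conformal and $1<p<2$;
\item[(iii)] $C=a_p/(\sqrt2(1-a_p))$ if $Y$ is conformal and $1<p\leq2$;
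\item[(iv)] $C=\sqrt2(1-a_p)/a_p$ if $X$ is conformal and $p\geq2$.
\end{itemize}
The constants in {\rm (iii)} and {\rm (iv)} are optimal.
\end{theorem}

Part (i) is due to Ba\~nuelos and Janakiraman \cite{BJ}, whose constant in $\R^d$ is $\sqrt{(p-1)(p+d-2)/d}$. Part (ii) is due to Janakiraman, Vasyunin and Volberg \cite{JVV,JV}, and parts (iii), (iv) to Borichev, Janakiraman and Volberg \cite{BJV1}. The best constants in (i) and (ii) were left open; see \cite[\S\S3--4]{BJV1} and the comments after Theorem 2.2.5 in \cite{Ban1}. The question for conformal $Y$ is raised again in \cite{Ban2}.

When both martingales are conformal the answer is known. It was found in \cite{BJV2} for $d=2$, $p\geq2$. Ba\~nuelos and Os\c ekowski \cite{BO} obtained it in general from the following result.

\begin{theorem}\label{BOth}
Let $d>1$. Let $X$, $Y$ be nonnegative continuous submartingales whose finite variation parts $A^X$, $A^Y$ satisfy
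\begin{equation}\label{old}
X\,\dd A^X\geq \tfrac{d-1}{2}\,\dd[X,X],\qquad Y\,\dd A^Y\leq \tfrac{d-1}{2}\,\dd[Y,Y].
\end{equation}
If $Y$ is differentially subordinate to $X$ and $p>(2-d)_+$, then $\|Y\|_p\leq C_{p,d}\|X\|_p$. The optimal constant is $C_{p,d}=(1+|z_0|)/(1-|z_0|)$, where $z_0$ is the first zero in $(-1,1)$ of the nonzero solution of $(1-s^2)g''-2(d-1)sg'+p(d-1)g=0$ that is analytic at $-1$.
\end{theorem}

This theorem does not reach the one-sided problem, for two reasons. The dimension $d$ is the same for both processes. Moreover, differential subordination of two vector martingales does not in general pass to their moduli. We remove both restrictions.

Let $X$, $Y$ be nonnegative continuous submartingales. We decompose their \emph{squares} as
$$X^2=X_0^2+M+A,\qquad Y^2=Y_0^2+N+B,$$
where $M$, $N$ are continuous local martingales and $A$, $B$ are continuous and nondecreasing, all starting from $0$. For real $m,n\geq1$, our hypothesis is
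\begin{equation}\label{hyp}
Y_0\leq X_0,\qquad \dd B\leq \dd A,\qquad m\,\dd[X,X]\leq \dd A,\qquad n\,\dd[Y,Y]\leq \dd A.
\end{equation}
One always has $\dd[X,X]\leq\dd A$ and $\dd[Y,Y]\leq \dd B$, so parameters below $1$ would give nothing new.

To describe the constant, take $\mu,\nu\geq1$ and $p>(2-\nu)_+$. Let $g$ be the solution of
\begin{equation}\label{ode}
\begin{split}
s(1-s)g''&+\big[(\mu-1)(1-s)^2-(\nu-1)s^2\big]g'\\
&+p\big[(\mu-1)(1-s)+(\nu-1)s\big]g=0
\end{split}
\end{equation}
which is analytic at $0$ and has $g(0)=1$, $g'(0)=-p$. We show in \S2 that $g$ has a first zero $z(p,\mu,\nu)$ in $(0,1)$. Put
\begin{equation}\label{defK}
K_{p,m,n}=\begin{cases}
\sqrt{\dfrac mn}\,\dfrac{z(p,n,m)}{1-z(p,n,m)} & \text{if }(2-m)_+<p<2,\\[3mm]
\sqrt{\dfrac mn}\,\dfrac{1-z(p,m,n)}{z(p,m,n)} & \text{if }2\leq p<\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $m,n\geq1$ and let $X$, $Y$ be nonnegative continuous submartingales satisfying \eqref{hyp}. If $(2-m)_+<p<\infty$, then
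\begin{equation}\label{mainin}
\|Y\|_p\leq K_{p,m,n}\|X\|_p,
\end{equation}
and the constant is optimal. If $0<p\leq 2-m$, no finite constant works.
\end{theorem}

Under the assumptions of Theorem \ref{BOth}, It\^o's formula gives
$$\dd B\leq d\cdot\dd[Y,Y]\leq d\cdot\dd[X,X]\leq \dd A,$$
so \eqref{hyp} holds with $m=n=d$. The change of variable $s\mapsto 2s-1$ shows that $K_{p,d,d}=C_{p,d}$. Thus Theorem \ref{main} contains Theorem \ref{BOth}. It is stronger even for $m=n$, since \eqref{hyp} does not compare $[Y,Y]$ with $[X,X]$.

This extra freedom is what is needed for vector martingales. Say that a martingale $X$ has \emph{effective rank at least $m$} if
$$m\,\dd[e\cdot X,e\cdot X]\leq \dd[X,X]\qquad\text{for every unit vector }e.$$
In other words, the trace of its infinitesimal covariance matrix is at least $m$ times the largest eigenvalue. Every martingale has effective rank at least $1$, and a conformal martingale in $\R^d$ has effective rank at least $d$.

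\begin{theorem}\label{mart}
Let $m,n\geq1$, and let $d_1\geq m$, $d_2\geq n$ be integers. Let $X$, $Y$ be martingales in $\R^{d_1}$, $\R^{d_2}$, not necessarily continuous, of effective ranks at least $m$ and $n$ respectively. If $Y$ is differentially subordinate to $X$, then \eqref{mainin} holds for $(2-m)_+<p<\infty$. For each choice of $d_1,d_2$ the constant is optimal, even for continuous martingales starting from $0$ with $[X,X]=[Y,Y]$.
\end{theorem}

The pairs $(m,n)=(1,1)$ and $(d,d)$ correspond to Theorem \ref{Burk} and to the two-sided results of \cite{BJV2,BO}. The pairs $(1,d)$ and $(d,1)$ solve the one-sided problem for all $p$ and $d$. Since $z(p,2,1)=a_p$, they include Theorem \ref{onesided} (iii), (iv). In the two open ranges the answer reads as follows.

\begin{cor}\label{onecor}
Let $d\geq2$ and let $\zeta$ be the first positive zero of the solution of
\begin{equation}\label{lag}
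(1-s)g''=(d-1)(sg'-pg),\qquad g(0)=1,\quad g'(0)=-p.
\end{equation}
Let $X$, $Y$ be martingales with $Y$ differentially subordinate to $X$.
\begin{itemize}
\item[(i)] If $p>2$ and $Y$ is conformal in $\R^d$, then $\|Y\|_p\leq \dfrac{1-\zeta}{\sqrt d\,\zeta}\|X\|_p$.
\item[(ii)] If $0<p<2$ and $X$ is conformal in $\R^d$, then $\|Y\|_p\leq \dfrac{\sqrt d\,\zeta}{1-\zeta}\|X\|_p$.
\end{itemize}
Both constants are optimal. The first is strictly smaller than $\sqrt{(p-1)(p+d-2)/d}$. For $1<p<2$, the second is strictly smaller than $\sqrt{d/((p-1)(p+d-2))}$.
\end{cor}

For $d=2$, \eqref{lag} is Laguerre's equation in the variable $1-s$. However, the relevant solution is selected at a regular point of the equation, and not by boundedness at the singular point as in \cite{BJV1}. As $p\to\infty$, the planar constant in (i) is $(p-\frac23)/\sqrt2+O(1/p)$, whereas $\sqrt{p(p-1)/2}=(p-\frac12)/\sqrt2+O(1/p)$.

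\begin{cor}\label{bessel}
Let $R$, $S$ be Bessel processes of dimensions $m,n\geq1$ with respect to the same filtration, both starting from $0$. For $p>(2-m)_+$ and every bounded stopping time $\tau$,
$$\|S_\tau\|_p\leq \sqrt{n/m}\,K_{p,m,n}\|R_\tau\|_p,$$
and the constant is optimal.
\end{cor}

We use Burkholder's method. The reduction to an ordinary differential equation, whose solution is glued to the obstacle at its first zero, follows \cite{BJV1,BJV2,BO}. The use of Bessel processes driven by opposite Brownian motions as extremals comes from \cite{BO}. The main new ingredient is the identity \eqref{key}. It shows that nothing is gained by slowing down the radial motion of either process in favor of tangential motion.

In \S2 we study the equation \eqref{ode}. In \S3 we build the special function and prove the results above. In \S4 we answer a question from \cite{BO} on analytic functions and give an application to harmonic maps.

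\section{The differential equation}
In this section $\mu,\nu\geq1$ and $p>(2-\nu)_+$ are fixed. We write
$$q=p-2,\qquad t=1-s,$$
so that $\nu+q>0$.

If $\mu>1$, then $0$ is a regular singular point of \eqref{ode} with exponents $0$ and $2-\mu<1$. Hence there is a unique analytic solution with $g(0)=1$, and the equation forces $g'(0)=-p$. If $\mu=1$, then $0$ is a regular point after division by $s$, and both initial values may be prescribed. In either case $g$ is analytic on $(-1,1)$. For $p=2$ we have $g=t^2-(\nu/\mu)s^2$, so $K_{2,m,n}=1$. For the rest of the section $q\neq0$.

Define
$$W(x,y)=(x+y)^p\,g\Big(\frac{x}{x+y}\Big),\qquad x\geq0,\ y>0,$$
and
$$\cL=(\partial_x-\partial_y)^2+\frac{\mu-1}{x}\,\partial_x+\frac{\nu-1}{y}\,\partial_y.$$
At the point $(s,t)$ we have $W_x=pg+tg'$, $W_y=pg-sg'$ and $(\partial_x-\partial_y)^2W=g''$. So \eqref{ode} says that $\cL W=0$, and the initial conditions give $W_x(0,y)=0$.

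Consider the following functions of $s$, all partial derivatives being taken at $(s,t)$:
$$F=\frac{W_x}{s},\qquad G=\frac{W_y}{t},\qquad w=W_{xy},\qquad \alpha=sF',\qquad \beta=-tG'.$$
They are analytic on $[0,1)$. Since $\dd/\dd s$ acts as $\partial_x-\partial_y$,
\begin{equation}\label{second}
W_{xx}=F+\alpha+w,\qquad W_{yy}=G+\beta+w,
\end{equation}
and $\cL W=0$ becomes
\begin{equation}\label{sum}
\mu F+\nu G+\alpha+\beta=0.
\end{equation}
Euler's identity for the homogeneous functions $W$, $W_x$, $W_y$ gives
\begin{equation}\label{euler}
pg=s^2F+t^2G,\qquad w=s(qF-\alpha)=t(qG-\beta).
\end{equation}
Eliminating $\beta$ from \eqref{sum}, we get
\begin{equation}\label{alpha}
t\big(\mu F+(\nu+q)G\big)=qsF-\alpha.
\end{equation}
In particular, as $G(0)=p$ and $\alpha(0)=0$, we have $F(0)=-p(\nu+q)/\mu<0$.

\begin{lemma}
Let $J(s)=s^\mu t^{\nu-1}e^{(\nu-\mu)s}$. Then on $(0,1)$,
\begin{equation}\label{key}
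(J\alpha)'=-qJ\Big[(\mu-1)+(\nu-1)\frac st\Big]F.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{alpha} yields
$$\alpha'=(q+\mu)F+\Big(q-\frac{\mu t}{s}\Big)\alpha+(\nu+q)(G+\beta).$$
By \eqref{euler}, $G+\beta=(1+q)G-\frac st(qF-\alpha)$. Using \eqref{alpha} to remove $G$, we find
$$(\nu+q)(G+\beta)=(1+q)\Big(\frac{qsF-\alpha}{t}-\mu F\Big)-(\nu+q)\frac st(qF-\alpha).$$
Insert this above and use $1/t=1+s/t$. The result is
$$\alpha'+\Big(1+\frac{\mu t}{s}-\frac{(\nu-1)s}{t}\Big)\alpha=-q\Big[(\mu-1)+(\nu-1)\frac st\Big]F,$$
and the coefficient of $\alpha$ equals $J'/J$.
\end{proof}

All the sign conditions that we need follow from this identity.

\begin{lemma}\label{signs}
The function $g$ has a first zero $z$ in $(0,1)$. On $[0,z]$ we have $F<0<G$, and on $(0,z]$,
\begin{equation}\label{sg}
q\alpha\geq0,\qquad q\beta>0,\qquad qw\leq q^2sF<0.
\end{equation}
Moreover, the number $\gamma=(1-z)/z$ satisfies
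\begin{equation}\label{gamma}
q(\nu+q-\mu\gamma^2)<0.
\end{equation}
\end{lemma}
\begin{proof}
Let $I=[0,z]$ if $g$ has a first zero $z\in(0,1)$, and $I=[0,1)$ otherwise. Suppose that $F$ has a first zero $s_0\in I$. By \eqref{key}, $q\alpha\geq0$ on $[0,s_0]$. If $q<0$, then $F$ is nonincreasing on this interval, which is absurd. If $q>0$, then \eqref{alpha} gives $G(s_0)\leq0$, while \eqref{euler} gives $G(s_0)\geq0$. Thus $F(s_0)=G(s_0)=0$, so $g(s_0)=g'(s_0)=0$ and $g\equiv0$, again a contradiction.

Hence $F<0$ on $I$, and $t^2G=pg-s^2F>0$ there. By \eqref{key}, $q\alpha\geq0$ on $I$. For $s\in I\setminus\{0\}$, \eqref{euler} now gives $qw\leq q^2sF<0$ and $q\beta=q^2G-qw/t>0$, and \eqref{alpha} gives
\begin{equation}\label{FG}
q\big(\mu F+(\nu+q)G\big)<0.
\end{equation}

Suppose that $I=[0,1)$, so that $g>0$. If $q>0$, then \eqref{euler} and \eqref{FG} imply $pg<(t^2-s^2(\nu+q)/\mu)G$, which is negative near $1$. If $q<0$, then $W_{xy}>0$ in the open quadrant. So for $x\geq1$,
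$$W_x(x,1)=x^{p-1}W_x(1,1/x)\leq x^{p-1}W_x(1,1).$$
As $W_x(1,1)<0$ and $p>0$, this forces $W(x,1)\to-\infty$. Both cases contradict $g>0$, so $z$ exists. Finally, $F(z)=-\gamma^2G(z)$ by \eqref{euler}, and \eqref{FG} turns into \eqref{gamma}.
\end{proof}

In terms of \eqref{defK}, the inequality \eqref{gamma} reads
\begin{equation}\label{lower}
K_{p,m,n}^2>\frac{n+p-2}{n}\quad\text{if }p>2,\qquad K_{p,m,n}^2>\frac{m}{m+p-2}\quad\text{if }p<2.
\end{equation}
In particular $K_{p,m,n}>1$ for $p\neq2$. The next lemma serves only to compare our constants with the earlier ones.

\begin{lemma}\label{compare}
Let $\mu=1$, $\nu=d>1$ and $p>1$. Then
$$q\Big(\gamma-\sqrt{(p-1)(p+d-2)}\Big)<0.$$
For fixed $d$ we have $\gamma=p+(d-4)/3+O(1/p)$ as $p\to\infty$.
\end{lemma}
\begin{proof}
Let $\kappa=\sqrt{(d+q)/(1+q)}>1$ and $H(x,y)=H^0(\kappa x,y)$, where $H^0(x,y)=(y-(p-1)x)(x+y)^{p-1}$ is Burkholder's function. By Euler's identity,
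$$\cL H=(1+q)\frac{H_x}{x}+(d+q)\frac{H_y}{y}-\frac{(x+y)^2}{xy}H_{xy}.$$
The same formula with $d=1$ applies to $H^0$, for which $(\partial_x-\partial_y)^2H^0=0$. It shows that the first two terms above add up to $(\kappa x+y)^2H_{xy}/(xy)$. Since $H_{xy}=-p(p-1)q\kappa^2x(\kappa x+y)^{p-3}$, we conclude that $q\,\cL H<0$.

Put $h(s)=H(s,t)$ and $\pi(s)=(te^s)^{d-1}$. Then $h(0)=1$, $h'(0)=-p$ and
$$\big(\pi(gh'-hg')\big)'=\pi g\,\cL H(s,t).$$
Integrating over $[0,z]$ and using $g'(z)<0$, we get $qh(z)<0$. This is the first claim.

For the second, let $\e=1/p$ and $u(r)=g(\e r)$. Then $u(0)=1$, $u'(0)=-1$ and $u''=-(d-1)\e(u-\e ru')/(1-\e r)$. By smooth dependence on $\e$,
$$u(r)=1-r-(d-1)\e\big(r^2/2-r^3/6\big)+O(\e^2)$$
uniformly on $[0,2]$. Hence $pz=1-(d-1)/(3p)+O(p^{-2})$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mart}}
For $p=2$ the constant is $1$. The inequality then follows by localization from $\dd B\leq\dd A$, respectively $\dd[Y,Y]\leq\dd[X,X]$. Equality holds for Brownian motions in $\R^{d_1}$, $\R^{d_2}$, divided by $\sqrt{d_1}$, $\sqrt{d_2}$ and stopped at time $1$. So let $p>(2-m)_+$ and $p\neq2$. We apply \S2 with
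$$(\mu,\nu)=(m,n)\quad\text{if }p>2,\qquad (\mu,\nu)=(n,m)\quad\text{if }p<2.$$

Let $V(x,y)=y^p-\gamma^px^p$. Both $V$ and $W$ vanish on the ray $y=\gamma x$, and their $y$-derivatives there are positive. By homogeneity there is $c>0$ such that $\nabla V=c\nabla W$ on this ray. Therefore
$$\widehat U(x,y)=\begin{cases}cW(x,y)&\text{if }y>\gamma x,\\ V(x,y)&\text{if }y\leq\gamma x\end{cases}$$
is continuous on $[0,\infty)^2$ and of class $C^1$ on $(0,\infty)^2$. On the ray we use the second derivatives of $V$. The special function and the associated constant are
$$U(x,y)=\widehat U(x,y),\quad \Gamma=\gamma\qquad\text{if }p>2,$$
$$U(x,y)=-\gamma^{-p}\,\widehat U(y,x),\quad \Gamma=1/\gamma\qquad\text{if }p<2.$$
In both cases $K_{p,m,n}=\Gamma\sqrt{m/n}$. For a function $H(x,y)$ and vectors $h,k\in\R^2$, set
$$Q_{m,n}H=(m-|h|^2)\frac{H_x}{x}+(n-|k|^2)\frac{H_y}{y}+H_{xx}|h|^2+2H_{xy}\,h\cdot k+H_{yy}|k|^2.$$

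\begin{lemma}\label{propU}
For $x,y>0$ and $|h|,|k|\leq1$ the following hold.
\begin{itemize}
\item[(i)] $U_x\leq0\leq U_y$, and $U(x,y)$ has the sign of $y-\Gamma x$. Also $U(x,0)<0$.
\item[(ii)] $U(x,y)\geq y^p-\Gamma^px^p$.
\item[(iii)] $Q_{m,n}U\leq0$.
\item[(iv)] If $m=1$, then $U(\cdot,y)$ is concave.
\item[(v)] There is $c_0=c_0(p,m,n)>0$ such that, with $\rho^2=x^2+y^2$,
$$Q_{m,n}U-n(1-|k|^2)\frac{U_y}{y}\leq-c_0\rho^{p-2}\Big(1-|k|^2+\frac{xy}{\rho^2}|h+k|^2\Big).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) This follows from $F<0<G$ on $[0,z]$ and $g>0$ on $[0,z)$.

(ii) We must show that $D=q(cW-V)$ is nonnegative for $y>\gamma x$. In this cone $D_{xy}=qcW_{xy}<0$, while $D=D_y=0$ on the ray $y=\gamma x$. Hence
$$D_y(x,y)=-\int_x^{y/\gamma}D_{xy}(u,y)\,\dd u>0,\qquad D(x,y)=\int_{\gamma x}^yD_y(x,v)\,\dd v>0.$$

(iii) Exchanging the variables exchanges $m$ with $n$ and $h$ with $k$. So it suffices to prove $q\,Q_{\mu,\nu}\widehat U\leq0$, and by homogeneity we may take $(x,y)=(s,1-s)$. For $s<z$, \eqref{second} and \eqref{sum} give
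\begin{equation}\label{QW}
q\,Q_{\mu,\nu}W=-q\alpha(1-|h|^2)-q\beta(1-|k|^2)+qw|h+k|^2\leq q^2sF|h+k|^2\leq0,
\end{equation}
where we used \eqref{sg}. For $s\geq z$ we have $y\leq\gamma x$. Since $y\mapsto qy^q$ is increasing,
\begin{equation}\label{QV}
\begin{split}
q\,Q_{\mu,\nu}V&=pq\big[(\nu+q|k|^2)y^q-(\mu+q|h|^2)\gamma^px^q\big]\\
&\leq pq\big[(\nu+q)y^q-\mu\gamma^px^q\big]\leq p\gamma^qs^q\cdot q(\nu+q-\mu\gamma^2),
\end{split}
\end{equation}
which is negative by \eqref{gamma}.

(iv) Here $p>1$, so $V_{xx}<0<V_{yy}$. Let $0<s<z$. If $p>2$, then $\mu=1$, and \eqref{second}, \eqref{sum}, \eqref{sg} give $W_{xx}=-\nu G-\beta+w<0$. If $p<2$, then $\nu=1$, and likewise $W_{yy}=-\mu F-\alpha+w>0$. Since $U$ is of class $C^1$, the claim follows.

(v) Normalize as in (iii); then $\rho$ is comparable to $1$ and $xy\leq s$. For $s\geq z$, the right side of \eqref{QV} is bounded above by a negative constant, and $U_y\geq0$. For $s<z$, use \eqref{QW} and note that $U_y/y$ is a fixed positive multiple of $G$ or of $-F$. Both of these functions have a positive minimum on $[0,z]$.
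\end{proof}

We shall apply It\^o's formula directly to $U$ and a pair of semimartingales in the open quadrant. This is legitimate, because $U(x,y)=(x+y)^pu(x/(x+y))$, where $u$ is of class $C^1$ and piecewise $C^2$ on $(0,1)$. The one-dimensional It\^o formula holds for functions with an absolutely continuous derivative, with any Borel version of the second derivative \cite[Ch.~IV, \S7]{Pr}. The product rule then gives the formula for $U$.

\begin{proof}[Proof of \eqref{mainin} for submartingales]
Assume that $\|X\|_p<\infty$, fix $\e>0$ and put
$$\xi=\sqrt{m(X^2+\e)},\qquad \eta=\sqrt{n(Y^2+\e)}.$$
The finite variation parts of $\xi$ and $\eta$ have the differentials
\begin{equation}\label{drifts}
\frac{m\,\dd A-\dd[\xi,\xi]}{2\xi}\qquad\text{and}\qquad\frac{n\,\dd B-\dd[\eta,\eta]}{2\eta}.
\end{equation}
By \eqref{hyp}, $\dd[\xi,\xi]\leq m\,\dd[X,X]\leq\dd A$, and similarly $\dd[\eta,\eta]\leq\dd A$. The density of the bracket matrix of $(\xi,\eta)$ with respect to $\dd A$ is nonnegative definite, so it is a Gram matrix. That is,
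$$\dd[\xi,\xi]=|h|^2\dd A,\qquad \dd[\xi,\eta]=h\cdot k\,\dd A,\qquad\dd[\eta,\eta]=|k|^2\dd A$$
with $|h|,|k|\leq1$. The finite variation part of $U(\xi,\eta)$ therefore has the differential
\begin{equation}\label{drift}
\frac12\,Q_{m,n}U(\xi,\eta)\,\dd A-\frac{nU_y(\xi,\eta)}{2\eta}\,\dd(A-B),
\end{equation}
which is nonpositive by Lemma \ref{propU} (i), (iii). Also $\eta_0\leq\sqrt{n/m}\,\xi_0\leq\Gamma\xi_0$ by \eqref{lower}, so $U(\xi_0,\eta_0)\leq0$. With Lemma \ref{propU} (ii), this yields
\begin{equation}\label{path}
\eta^p\leq\Gamma^p\xi^p+L
\end{equation}
for a local martingale $L$ starting from $0$.

Next, $\xi^p$ is a submartingale. For $p\geq1$ it is a convex increasing function of $X$. For $p<1$ its finite variation part has the differential $\frac p2\xi^{p-2}(m+q|h|^2)\dd A\geq0$. So it is a local submartingale, and it is a true one because it is dominated by a multiple of the submartingale $1+X$.

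If $(\tau_j)$ localizes $L$, we obtain $\E\eta_{\tau_j\wedge t}^p\leq\Gamma^p\E\xi^p_{\tau_j\wedge t}\leq\Gamma^p\E\xi_t^p$. By Fatou's lemma, $\E Y_t^p\leq K_{p,m,n}^p\E(X_t^2+\e)^{p/2}$. Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{mainin} for vector martingales]
Suppose first that $X$ and $Y$ are continuous. The processes $\sqrt{|X|^2+\e}$ and $\sqrt{|Y|^2+\e}$ are submartingales, for which $\dd A=\dd[X,X]$ and $\dd B=\dd[Y,Y]$. Their martingale parts are integrals, with respect to $X$ and $Y$, of vectors of length at most $1$. So the rank conditions imply \eqref{hyp}. It remains to apply the preceding proof and let $\e\to0$.

Now allow jumps. If $m>1$, then $m(e\cdot\Delta X)^2\leq|\Delta X|^2$ for all $e$ in a countable dense subset of the sphere. Hence $X$ is continuous, and by subordination so is $Y$. The case $m=n=1$ is Theorem \ref{Burk}, since then $g=1-ps$ and $K_{p,1,1}=p^*-1$.

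We are left with $m=1<n$, where $p>1$ and $Y$ is continuous. Let $A$ be the continuous part of $[X,X]$ and let $\dd B=\dd[Y,Y]$, so that $\dd B\leq\dd A$. Put $\xi=\sqrt{|X|^2+\e}$ and $\eta=\sqrt{n(|Y|^2+\e)}$. By It\^o's formula and convexity, $\xi$ is the sum of a local martingale, the drift in \eqref{drifts} with $[\xi,\xi]$ replaced by its continuous part, and a nondecreasing jump process $\Xi$. Besides a local martingale and the integral of \eqref{drift}, the expansion of $U(\xi,\eta)$ now contains
$$\int U_x(\xi_-,\eta)\,\dd \Xi+\sum\big[U(\xi,\eta)-U(\xi_-,\eta)-U_x(\xi_-,\eta)\Delta\xi\big].$$
Both terms are nonpositive, by Lemma \ref{propU} (i) and (iv). So \eqref{path} holds again. Since $\xi^p$ is a convex function of $X$, we conclude as before.
\end{proof}

\begin{proof}[Sharpness]
The continuous case of Theorem \ref{mart} was deduced from Theorem \ref{main} with no loss in the constant. It is therefore enough to give martingale examples.

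\emph{Step 1. Martingales whose moduli are Bessel processes.} Let $1\leq\lambda\leq j$, with $j$ an integer. For $v\in\R^j$ let $e(v)=v/|v|$, with $e(0)=(1,0,\dots,0)$, and let $P(v)$ be the orthogonal projection onto $e(v)$. Put $\theta_\lambda=\sqrt{(\lambda-1)/(j-1)}\leq1$, with $\theta_1=0$. The equation
\begin{equation}\label{sde}
\dd Z=\big(P(Z)+\theta_\lambda(I-P(Z))\big)\dd\BM,\qquad Z_0=0,
\end{equation}
where $\BM$ is a Brownian motion in $\R^j$, has a weak solution. For $\lambda=1$ take $Z=(\BM^1,0,\dots,0)$. For $\lambda>1$ use Krylov's existence theorem for bounded Borel, symmetric, uniformly positive definite diffusion coefficients \cite[Ch.~2, \S6]{Kr}.

The martingale $Z$ has effective rank at least $\lambda$, and $[Z,Z]_t=\lambda t$. The process $b=\int e(Z)\cdot\dd Z$ is a Brownian motion and $\dd|Z|^2=2|Z|\dd b+\lambda\,\dd t$. Thus $|Z|$ is a Bessel process of dimension $\lambda\geq1$ driven by $b$. In particular $|Z|-b$ is nondecreasing, and $Z$ spends zero time at the origin \cite[Ch.~XI]{RY}.

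\emph{Step 2. The coupling.} Let $Z$ and $b$ be as above, with $\lambda=\mu$. On the time interval $[0,1]$, let $Z'$ be an independent solution of \eqref{sde} with $\lambda=\nu$. The ambient dimensions of $Z$, $Z'$ are $d_1,d_2$ if $p>2$, and $d_2,d_1$ if $p<2$. After time $1$, and until $Z'$ hits the origin, let
$$\dd Z'=-e(Z')\,\dd b+\theta_\nu(I-P(Z'))\,\dd\BM',$$
where $\BM'$ is a further independent Brownian motion. The coefficients are bounded and smooth away from $0$, so there is a strong solution. Again $[Z',Z']_t=\nu t$, and the effective rank is at least $\nu$.

Write $R=|Z|$, $S=|Z'|$ and $T=R+S$. For $t\geq1$ we have $\dd S=-\dd b+\frac{\nu-1}{2S}\dd t$, so $T$ is nondecreasing. Fix $a\in(0,z)$ and set
$$\tau=\inf\{t\geq1:R_t\geq aT_t\},\qquad E_a=\{R_1<aT_1\}.$$
The event $E_a$ has positive probability by independence, and $\tau=1$ off $E_a$. On $E_a$ we have $S_t\geq(1-a)T_1>0$ for $1\leq t\leq\tau$, so $Z'$ is defined up to time $\tau$.

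\emph{Step 3. The moments.} Since $W_x(0,y)=0$, the function $(v,y)\mapsto W(|v|,y)$ is of class $C^2$ for $y>0$. By It\^o's formula and $\cL W=0$, the process
$$1_{E_a}W(R_{\tau\wedge t},S_{\tau\wedge t}),\qquad t\geq1,$$
is a local martingale. As $g>0$ on $[0,a]$, it lies between two positive multiples of the nondecreasing process $1_{E_a}T_{\tau\wedge t}^p$. It is thus a nonnegative supermartingale, and monotone convergence gives $\sup_tT_{\tau\wedge t}\in L^p$. Since $R\geq b$ is unbounded, $\tau<\infty$ almost surely. By dominated convergence,
$$g(a)\,\E[T_\tau^p;E_a]=\E[W(R_1,S_1);E_a].$$
The right side is positive and nondecreasing in $a$. Hence $\E[T_\tau^p;E_a]\to\infty$ as $a\uparrow z$. On $E_a$ we have $R_\tau=aT_\tau$ and $S_\tau=(1-a)T_\tau$, while the complement of $E_a$ contributes at most $\E T_1^p$ to $\E R_\tau^p$ and to $\E S_\tau^p$. Consequently,
\begin{equation}\label{ratio}
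\lim_{a\uparrow z}\frac{\|S_\tau\|_p}{\|R_\tau\|_p}=\gamma.
\end{equation}

Let $(X,Y)$ be $(Z/\sqrt m,Z'/\sqrt n)$ if $p>2$ and $(Z'/\sqrt m,Z/\sqrt n)$ if $p<2$, stopped at $\tau$. Then $[X,X]_t=[Y,Y]_t=\tau\wedge t$, and the rank conditions hold. We saw above that $(|X|^2+\e)^{p/2}$ is a submartingale for each $\e>0$, so $\|X\|_p=\|X_\tau\|_p$ by dominated convergence. Also $\|Y\|_p\geq\|Y_\tau\|_p$ by Fatou's lemma. By \eqref{ratio}, no constant below $K_{p,m,n}$ is admissible.

\emph{Step 4. Small exponents.} Finally, let $0<p\leq2-m$. For each $m'>2-p$, the hypothesis \eqref{hyp} with $m'$ implies the one with $m$. An admissible constant is therefore at least $K_{p,m',n}$. By \eqref{lower}, this tends to infinity as $m'\downarrow2-p$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{onecor} and \ref{bessel}]
For $(\mu,\nu)=(1,d)$ the equation \eqref{ode} is \eqref{lag}. So the constants in Corollary \ref{onecor} are $K_{p,1,d}$ and $K_{p,d,1}$, and the assertions follow from Theorem \ref{mart} and Lemma \ref{compare}.

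For Corollary \ref{bessel}, apply Theorem \ref{main} to $R/\sqrt m$ and $S/\sqrt n$ stopped at $\tau$; here $A_t=B_t=\tau\wedge t$. Optimality follows from \eqref{ratio}, after continuing $|Z'|$ beyond $\tau$ as a Bessel process and replacing $\tau$ by $\tau\wedge t$ with $t$ large.
\end{proof}

\begin{remark}
For $d=2$, Corollary \ref{onecor} stays sharp in the setting of Theorem \ref{onesided}, that is, on the filtration of a planar Brownian motion $\BM$. Take $Z=(\BM^1,0)$, let $Z'=\BM$ on $[0,1]$, and afterwards let $\dd Z'=e(Z')(-\dd b+i\,\dd\BM^2)$ in complex notation. Independence was used only to get $\mathbb P(E_a)>0$, and this still holds.
\end{remark}

\section{Analytic functions on the disc and harmonic maps on $\R^N$}
Let $f_1$, $f_2$ be analytic in the unit disc $\mathbb D$, with
\begin{equation}\label{ansub}
|f_2(0)|\leq|f_1(0)|\qquad\text{and}\qquad|f_2'|\leq|f_1'|\quad\text{in }\mathbb D.
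\end{equation}
By composing with Brownian motion, Ba\~nuelos and Os\c ekowski proved that $\|f_2\|_{H^p}\leq C_{p,2}\|f_1\|_{H^p}$. They asked whether the constant is optimal, and expected a negative answer for $p\neq2$ \cite[Remark~4.1]{BO}. We confirm this.

\begin{theorem}\label{analytic}
For each $0<p<\infty$, $p\neq2$, there is $c_p<C_{p,2}$ such that \eqref{ansub} implies $\|f_2\|_{H^p}\leq c_p\|f_1\|_{H^p}$.
\end{theorem}

The idea is that near-equality would force the bounded analytic function $f_2'/f_1'$ to follow the direction of $-f_2/f_1$ while staying close to the unit circle, where it can hardly move. We do not determine the best value of $c_p$.

\begin{proof}
The case of constant $f_1$ is trivial, as $C_{p,2}>1$. Otherwise $\omega=f_2'/f_1'$ is analytic and $|\omega|\leq1$. We dilate $f_1,f_2$ and add small constants to them. Thus we may assume that $f_1,f_2,\omega$ are analytic near $\overline{\mathbb D}$, that $0<|f_2(0)|\leq|f_1(0)|$, and that $f_1,f_2$ have no common zero in $\overline{\mathbb D}$.

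For $(u,v)\in\bC^2\setminus\{0\}$ and $|\omega|\leq1$, define $\rho=(|u|^2+|v|^2)^{1/2}$ and
$$\Lambda=1-|\omega|^2+\frac{(1+|\omega|^2)|uv|+2\operatorname{Re}(\bar\omega\bar uv)}{\rho^2}\geq0,\qquad \Theta=\frac{\operatorname{Im}(\bar\omega\bar uv)}{\rho^2}.$$
We use the same letters for the compositions with $(f_1,f_2,\omega)$. Let $\sigma$ be the measure on $\mathbb D$ with density $\frac1{2\pi}\log\frac1{|z|}$. By Green's formula, for smooth $\varphi$ the integral $\int\Delta\varphi\,\dd\sigma$ equals the mean of $\varphi$ over the circle minus $\varphi(0)$. Let $\cN$ be the mean of $\rho^p$ over the circle, and put
$$\cE=\int\rho^{p-2}|f_1'|^2\,\dd\sigma,\qquad\cE_\Lambda=\int\Lambda\rho^{p-2}|f_1'|^2\,\dd\sigma.$$
Below, $c_1,c_2,\dots$ are positive and depend only on $p$. Since $0\leq\Delta\rho^p\leq c_1\rho^{p-2}|f_1'|^2$,
\begin{equation}\label{NE}
\rho(0)^p\leq\cN\leq\rho(0)^p+c_1\cE.
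\end{equation}

\emph{Step 1. The deficit.} Take $U$ with $m=n=2$, so that $\Gamma=C_{p,2}$. Write $\nabla|f_1|=|f_1'|h$ and $\nabla|f_2|=|f_1'|k$. Off a finite set we have $|h|=1$, $|k|=|\omega|$, $|f_1f_2|\,h\cdot k=\operatorname{Re}(\bar\omega\bar f_1f_2)$ and $\Delta|f_j|=|f_j'|^2/|f_j|$. Run a Brownian motion from $0$ until it leaves $\mathbb D$; almost surely it avoids the zeros of $f_1f_2$. Along its path, twice the drift of $U(|f_1|,|f_2|)$ equals
$$|f_1'|^2\Big(Q_{2,2}U-2(1-|k|^2)\frac{U_y}{|f_2|}\Big)\leq-c_0\Lambda\rho^{p-2}|f_1'|^2,$$
by Lemma \ref{propU} (v). Since $\Gamma>1$, Lemma \ref{propU} (i) and homogeneity give $U(|f_1(0)|,|f_2(0)|)\leq-c_2\rho(0)^p$. The function $U(|f_1|,|f_2|)$ is bounded. Taking expectations and using Lemma \ref{propU} (ii), we obtain
\begin{equation}\label{deficit}
C_{p,2}^p\|f_1\|_{H^p}^p-\|f_2\|_{H^p}^p\geq c_2\rho(0)^p+c_0\cE_\Lambda.
\end{equation}

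\emph{Step 2. The energy of $\omega$ near the circle.} For $0<\delta<1$ let $D_\delta=\{z\in\mathbb D:1-|\omega(z)|^2\leq\delta\}$. We use the exponential weight familiar from Uchiyama's lemma on Carleson measures. Let $\varphi=\rho^p\exp((|\omega|^2-1)/\delta)$. Since $\log\rho$ is subharmonic, $\Delta\varphi\geq\varphi\,\Delta\log\varphi\geq4\varphi|\omega'|^2/\delta$. We have $\varphi\leq\rho^p$ everywhere and $\varphi\geq\rho^p/4$ on $D_\delta$. Hence
\begin{equation}\label{carleson}
\int_{D_\delta}\rho^p|\omega'|^2\,\dd\sigma\leq\delta\cN.
\end{equation}

\emph{Step 3. A test function.} Fix $\chi\in C_c^\infty((-1,1)^2)$ with $\chi(r_1,r_2)=r_1^2$ near the origin, and set
$$\Phi(u,v,\omega)=\delta^2\rho^p\,\chi\Big(\frac\Theta\delta,\frac{1-|\omega|^2}{\delta}\Big),\qquad
\Psi(u,v,\omega)=\Delta_\lambda\big|_{\lambda=0}\Phi(u+\lambda,v+\omega\lambda,\omega),$$
where $\lambda\in\bC$. These functions are homogeneous in $(u,v)$, of degrees $p$ and $p-2$.

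At a point where $\Lambda=0$, we have $|\omega|=1$ and $\bar\omega\bar uv$ is real and nonpositive. Thus $\Theta=0$ there, and $\Phi=\rho^p\Theta^2$ nearby. Along the line in the definition of $\Psi$, the numerator of $\Theta$ equals $\operatorname{Im}((\bar u-\omega\bar v)\lambda)$. So at such a point
$$\Psi=2\rho^{p-4}|u-\bar\omega v|^2\geq2\rho^{p-2}.$$
By compactness of $\{\rho=1,\ |\omega|\leq1\}$, there is $M=M(p,\delta)$ such that $\Psi\geq\rho^{p-2}(1-M\Lambda)$ everywhere.

On the same compact set, the second derivatives of $\Phi$ are bounded independently of $\delta$, and they vanish where $1-|\omega|^2>\delta$. The Laplacian of $\Phi(f_1,f_2,\omega)$ is four times the Levi form of $\Phi$ at the vector $(f_1',\omega f_1',\omega')$. Therefore
$$\Delta\big[\Phi(f_1,f_2,\omega)\big]\geq\rho^{p-2}(1-M\Lambda)|f_1'|^2-c_3\big(\rho^{p-1}|f_1'||\omega'|+\rho^p|\omega'|^2\big)1_{D_\delta}.$$
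Integrate this against $\sigma$. Since $|\Phi|\leq \|\chi\|_\infty\delta^2\rho^p$, the left side gives at most $c_4\delta^2\cN$. By \eqref{carleson} and the Cauchy--Schwarz inequality,
$$\cE-M\cE_\Lambda\leq c_4\delta^2\cN+c_3\big(\sqrt{\delta\cN\cE}+\delta\cN\big)\leq\tfrac12\cE+c_5\delta\cN.$$
Together with \eqref{NE}, this yields $\cN\leq\rho(0)^p+2c_1M\cE_\Lambda+2c_1c_5\delta\cN$. Fix $\delta=\delta(p)$ with $4c_1c_5\delta\leq1$. Then
$$\|f_1\|_{H^p}^p\leq\cN\leq2\rho(0)^p+4c_1M\cE_\Lambda.$$
So the right side of \eqref{deficit} is at least $c_6\|f_1\|_{H^p}^p$, which proves the theorem.
\end{proof}

We close with a consequence of Theorem \ref{mart} for harmonic maps. Let $D\subset\R^N$ be a domain containing $0$. For a map $u$ on $D$, let $\|u\|_p$ be the supremum of its $L^p$ norms with respect to the harmonic measures at $0$ of the relatively compact subdomains $D_0\ni0$. Write $|\nabla u|$ and $\|\nabla u\|$ for the Hilbert--Schmidt norm and the operator norm of the Jacobian matrix.

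\begin{theorem}
Let $m,n\geq1$, and let $u:D\to\R^{d_1}$, $v:D\to\R^{d_2}$ be harmonic, with $|v(0)|\leq|u(0)|$ and
$$|\nabla v|\leq|\nabla u|,\qquad m\|\nabla u\|^2\leq|\nabla u|^2,\qquad n\|\nabla v\|^2\leq|\nabla v|^2\qquad\text{in }D.$$
Then $\|v\|_p\leq K_{p,m,n}\|u\|_p$ for $(2-m)_+<p<\infty$.
\end{theorem}
\begin{proof}
Compose $u$ and $v$ with a Brownian motion started at $0$ and stopped on leaving $D_0$. The resulting bounded martingales $X$, $Y$ satisfy the assumptions of Theorem \ref{mart}. As $|X|^p$ is a submartingale, $\|X\|_p$ is the norm of $u$ with respect to the harmonic measure of $D_0$. The corresponding norm of $v$ is at most $\|Y\|_p$.
\end{proof}

For example, if $u$ is a Stein--Weiss system in $\R^N$, $N\geq2$, then $\nabla u$ is symmetric with zero trace, and one may take $m=N/(N-1)$. The estimate with $n=1$ then holds for every harmonic $v$ differentially subordinate to $u$, in the classical range $p>(N-2)/(N-1)$. For holomorphic maps into $\bC^j$ one may take $m=n=2$, whatever the value of $j$.

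\end{document}
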